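\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\W}{\mathsf{W}}
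\newcommand{\PP}{\mathsf{P}}
\newcommand{\Sch}{\mathsf{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}

\title[Classes recognized by the Tutte polynomial]{Minor-closed classes of matroids\\ recognized by the Tutte polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the classes of matroids that are closed under minors, direct sums and $2$-sums, and in which membership is decided by the Tutte polynomial. Apart from the class of all matroids, they are exactly those that consist of series-parallel matroids. Without any assumption on sums, we show that the Tutte polynomial recognizes no proper minor-closed class containing the planar graphs. For classes with a non-binary member, the classification does not change if one is allowed to use all valuative invariants. Along the way we prove that every matroid is a minor of a matroid that has the Tutte polynomial of a truncated partition matroid.
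\end{abstract}

\maketitle

\section{Introduction}

\noindent Many of the central properties of matroids, such as being graphic, regular, or representable over a given field, are inherited by minors. The Tutte polynomial is itself computed from minors, by deletion and contraction. It is therefore natural to ask which minor-closed properties can be read off from it.

Let us say that an invariant $f$ \emph{recognizes} a class of matroids $\cC$ if $\M\in\cC$ and $f(\M)=f(\N)$ together imply $\N\in\cC$. The classical example is the class of series-parallel matroids. Brylawski \cite{brylawski-sp} proved that a connected matroid with at least two elements is series-parallel exactly when the coefficient of $x$ in its Tutte polynomial is $1$. The irreducibility theorem of Merino, de Mier and Noy \cite{merino-demier-noy} reduces the disconnected case to the connected one.

Beyond this example, the problem has been studied one class at a time; see \cite{bonin-demier-survey} for a survey of Tutte equivalence. Paving and sparse paving matroids are easily seen to be recognized. Goodall, de Mier, Noble and Noy \cite{goodall} showed that a graph with the Tutte polynomial of a simple outerplanar graph is outerplanar, and that this fails without simplicity. Ferroni and Schr\"oter \cite[Example~7.21]{ferroni-schroter-large} observed that elementary split matroids are not recognized. Bonin and Long \cite{bonin-long} constructed matroids with equal Tutte polynomials whose branch-widths are arbitrarily far apart.

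We solve the problem at once for all minor-closed classes that are also closed under direct sums and $2$-sums. This covers every class whose excluded minors are $3$-connected. Our main result says that series-parallel matroids are essentially the only example.

\begin{lettertheorem}\label{thm:main}
Let $\cC$ be a class of matroids closed under minors, direct sums and $2$-sums. The Tutte polynomial recognizes $\cC$ if and only if one of the following holds:
\begin{enumerate}[\normalfont(a)]
\item every member of $\cC$ is series-parallel;
\item $\cC$ is the class of all matroids.
\end{enumerate}
\end{lettertheorem}

Here a matroid is called \emph{series-parallel} if each of its components is a loop, a coloop, or the cycle matroid of a series-parallel network. Equivalently, it has no minor isomorphic to $\U_{2,4}$ or $\M(K_4)$ \cite{brylawski-sp,oxley}.

Some familiar classes, for instance the cycle matroids of graphs on a fixed surface of positive genus, are not closed under sums. Our method applies to them as well.

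\begin{lettertheorem}\label{thm:planar}
Let $\cC$ be a minor-closed class that contains the cycle matroids of all planar graphs. If the Tutte polynomial recognizes $\cC$, then $\cC$ is the class of all matroids.
\end{lettertheorem}

In other words, every matroid can be reached from a planar graph by repeatedly taking minors and passing to matroids with the same Tutte polynomial. In particular, the Tutte polynomial does not decide whether a matroid is graphic, regular, binary, or representable over any other prescribed field.

One may hope to do better with finer invariants. Derksen's $\cG$-invariant \cite{derksen} determines the Tutte polynomial, and by a theorem of Derksen and Fink \cite{derksen-fink} it determines every valuative invariant. It does recognize more classes: the results of Ferroni and Fink \cite{ferroni-fink} imply that it recognizes elementary split matroids. Among classes closed under $2$-sums, however, any gain is confined to binary matroids.

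\begin{lettertheorem}\label{thm:valuative}
Let $\cC$ be a class of matroids closed under minors and $2$-sums that has a non-binary member. If the $\cG$-invariant recognizes $\cC$, then $\cC$ is the class of all matroids.
\end{lettertheorem}

We do not know whether the $\cG$-invariant recognizes binary matroids; see Section~\ref{sec:final}.

All three proofs end with the following statement, which is of independent interest. A \emph{truncated partition matroid} is a truncation of a direct sum of uniform matroids. A \emph{laminar matroid} is one that can be built from copies of $\U_{1,1}$ by direct sums and truncations \cite{fife-oxley}.

\begin{lettertheorem}\label{thm:universal}
Every matroid is a minor of a matroid that has the same Tutte polynomial as a truncated partition matroid. It is also a minor of a matroid that has the same $\cG$-invariant as a loopless laminar matroid.
\end{lettertheorem}

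To prove Theorem~\ref{thm:universal} we expand the invariant of the given matroid in terms of Schubert matroids, using results of Derksen and Fink \cite{derksen-fink}, Kung \cite{kung}, and Ferroni and Schr\"oter \cite{ferroni-schroter-tutte}. We then convert this linear relation into an equality between the invariants of two matroids. Two further constructions lead from $\M(K_4)$ to $\U_{2,4}$, and from $\U_{2,4}$ to all loopless laminar matroids. The three constructions are given in Section~\ref{sec:constructions}, and Section~\ref{sec:reformulation} provides the framework in which they can be chained together.

\section{Preliminaries}

\noindent We use the terminology of Oxley \cite{oxley}. All matroids are finite, and all classes are closed under isomorphism.

\subsection{Invariants and Schubert matroids}

The Tutte polynomial of a matroid $\M$ on $E$ is
\[
T(\M)=\sum_{A\subseteq E}(x-1)^{\rk(E)-\rk(A)}(y-1)^{|A|-\rk(A)}.
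\]
It records exactly the number of subsets of each size and rank. The \emph{rank sequence} of an ordering of $E$ is the list of the ranks of its initial segments. The invariant $\cG(\M)$ is the formal sum of the rank sequences of all orderings of $E$. Since $\cG(\M)$ determines $T(\M)$, every class recognized by $T$ is recognized by $\cG$.

We write $\Tr_k(\M)$ for the truncation of $\M$ with rank function $\min\{k,\rk_\M(A)\}$. If $\LL$ has rank $k$, its \emph{free extension by $m$ elements} is
\[
\LL+m:=\Tr_k(\LL\oplus\U_{m,m}).
\]
We call the $m$ added elements \emph{new}. Every permutation of them is an automorphism, and $(\LL+m)+m'=\LL+(m+m')$.

A \emph{Schubert matroid} on $E$ is given by a chain $Z_1\subseteq\cdots\subseteq Z_t=E$ and non-negative integers $a_1,\dots,a_t$. Its rank function is
\begin{equation}\label{eq:schubert}
\rk(A)=\min\bigl\{|A|,\ a_1+|A\smallsetminus Z_1|,\ \dots,\ a_t+|A\smallsetminus Z_t|\bigr\}.
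\end{equation}
It is built by adding, for $j=1,\dots,t$, the remaining elements of $Z_j$ as coloops and then applying $\Tr_{a_j}$. In particular it is laminar. It is \emph{cuspidal} if one can take $t=2$.

\begin{theorem}\label{thm:spanning}
Let $\N$ be a matroid of rank $k$ on $n$ elements.
\begin{enumerate}[\normalfont(i)]
\item $\cG(\N)$ is an integer combination of $\cG$-invariants of Schubert matroids of rank $k$ on $n$ elements.
\item $T(\N)$ is an integer combination of Tutte polynomials of cuspidal matroids of rank $k$ on $n$ elements.
\end{enumerate}
\end{theorem}

Part (i) follows from \cite[Theorem~5.4]{derksen-fink}, since $\cG$ is valuative. Part (ii) is \cite[Theorem~C]{ferroni-schroter-tutte}; see also the earlier work of Kung \cite{kung}.

\subsection{Pointed matroids and substitution}

A \emph{pointed matroid} is a matroid $\K$ with a distinguished element $p$, the \emph{base point}, that is neither a loop nor a coloop. We write $\K^\circ$ for the set of its other elements. A \emph{pointed minor} of $\K$ is a minor that contains $p$, and in which $p$ is still neither a loop nor a coloop. For uniform matroids and for $\M(K_4)$ the choice of base point is immaterial. We put $\I:=\U_{1,2}$.

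For $A\subseteq\K^\circ$ let $\rho_\K(A)$ be the rank of $A$ in $\K/p$. Let $\theta_\K(A)$ be $1$ if $p$ lies in the closure of $A$, and $0$ otherwise. Thus $\theta_\K(\varnothing)=0$, $\theta_\K(\K^\circ)=1$, and
\begin{equation}\label{eq:rho-theta}
\rk(A)=\rho_\K(A)+\theta_\K(A),\qquad \rk(A\cup p)=\rho_\K(A)+1.
\end{equation}

Consider the $2$-sum of a matroid $\M$ and a pointed matroid $\LL$, taken along an element $e$ of $\M$ and the base point of $\LL$. For $B\subseteq E(\M)\smallsetminus e$ and $A\subseteq\LL^\circ$, its rank function is
\begin{equation}\label{eq:two-sum}
\rk(B\cup A)=\rho_\LL(A)+
\begin{cases}
\rk_\M(B)&\text{if }\theta_\LL(A)=0,\\
\rk_\M(B\cup e)&\text{if }\theta_\LL(A)=1.
\end{cases}
\end{equation}
This formula also defines a matroid when $e$ is a loop or a coloop of $\M$, namely the direct sum of $\M\backslash e$ with $\LL/p$ or $\LL\backslash p$, respectively.

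Now let $\K$ be a pointed matroid, and let $\LL_e$ be a pointed matroid for each $e\in\K^\circ$. Applying the above operation at every $e\in\K^\circ$ yields the \emph{substitution} $\K[\LL_e:e\in\K^\circ]$, whose base point is that of $\K$. By \eqref{eq:two-sum}, a set $A=\bigsqcup_e A_e$ with $A_e\subseteq\LL_e^\circ$ satisfies
\begin{equation}\label{eq:substitution}
\rho(A)=\rho_\K(S)+\sum_{e\in\K^\circ}\rho_{\LL_e}(A_e),\qquad
\theta(A)=\theta_\K(S),\qquad\text{where } S=\{e:\theta_{\LL_e}(A_e)=1\}.
\end{equation}
When every $\LL_e$ is a copy of $\LL$ we write $\K\otimes\LL$. This is a pointed version of Brylawski's tensor product \cite{brylawski-tutte}. By \eqref{eq:substitution} it is associative up to isomorphism, and $\I$ is a unit on both sides.

\begin{lemma}\label{lem:monotone}
If $\K'$ is a pointed minor of $\K$, and $\LL'_e$ is a pointed minor of $\LL_e$ for each $e\in(\K')^\circ$, then $\K'[\LL'_e]$ is a pointed minor of $\K[\LL_e]$. Moreover, each factor of a tensor product is isomorphic to a pointed minor of that product.
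\end{lemma}

\begin{proof}
Loops and coloops persist in minors. So, when a pointed minor is formed one element at a time, all intermediate matroids are pointed. By \eqref{eq:substitution}, deleting or contracting $e$ in $\K$ has the same effect as deleting or contracting all of $\LL_e^\circ$ in the substitution. The same formula shows that deleting or contracting an element of $\LL_e^\circ$ commutes with substitution, as long as $\LL_e$ stays pointed. This proves the first claim.

Every pointed matroid has $\I$ as a pointed minor: restrict to a circuit through $p$, and contract all but one of its other elements. The second claim follows by reducing all other factors to $\I$.
\end{proof}

\section{Recognition in terms of pointed matroids}\label{sec:reformulation}

\noindent Equality of Tutte polynomials is not preserved by $2$-sums. In this section we pass to a finer relation that is compatible with tensor products.

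\begin{definition}
Two pointed matroids $\K$ and $\K'$ are \emph{$T$-equivalent} if $T(\K\backslash p)=T(\K'\backslash p)$ and $T(\K/p)=T(\K'/p)$. They are \emph{$\cG$-equivalent} if there is a bijection between the orderings of their ground sets that preserves both the rank sequence and the position of the base point.
\end{definition}

From now on $f$ denotes either $T$ or $\cG$. If $\K$ and $\K'$ are $f$-equivalent, then $f$ takes the same value on their underlying matroids.

The \emph{profile} of a subset $A\subseteq\K^\circ$ is the triple $(|A|,\rho_\K(A),\theta_\K(A))$. The profile of an ordering of $\K^\circ$ is the list of the profiles of its initial segments.

\begin{lemma}\label{lem:profiles}
Two pointed matroids are $T$-equivalent if and only if they have the same number of subsets of each profile. They are $\cG$-equivalent if and only if they have the same number of orderings of each profile. In particular, $\cG$-equivalence implies $T$-equivalence.
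\end{lemma}

\begin{proof}
In both cases the condition is sufficient by \eqref{eq:rho-theta}. We prove that it is necessary.

Let $n_\theta(a,j)$ be the number of subsets of profile $(a,j,\theta)$. The polynomial $T(\K/p)$ determines $n_0(a,j)+n_1(a,j)$, and $T(\K\backslash p)$ determines $n_0(a,j)+n_1(a,j-1)$. Since $n_1(a,-1)=0$, induction on $j$ recovers every $n_\theta(a,j)$.

Next, take an ordering of $\K^\circ$ with initial segments $A_0\subset\cdots\subset A_n$. Its profile amounts to the numbers $\rho_i=\rho_\K(A_i)$ together with the least index $i^*$ such that $\theta_\K(A_{i^*})=1$. Insert $p$ after the first $j$ elements. The rank increases at $p$ exactly when $i^*>j$, and in that case the rank sequence is
\[
\rho_0,\dots,\rho_j,\ \rho_j+1,\dots,\rho_n+1.
\]
Hence $\cG$-equivalent pointed matroids have the same number of orderings with given $\rho_0,\dots,\rho_n$ and with $i^*>j$. Taking differences in $j$ completes the proof.
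\end{proof}

For the Tutte polynomial, the next lemma is a form of Brylawski's tensor product formula \cite{brylawski-tutte}.

\begin{lemma}\label{lem:tensor}
If $\K$ is $f$-equivalent to $\K'$ and $\LL$ is $f$-equivalent to $\LL'$, then $\K\otimes\LL$ is $f$-equivalent to $\K'\otimes\LL'$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:profiles} and formula \eqref{eq:substitution} throughout. Suppose first that $f=T$. For $i\in\{0,1\}$ let $F_i$ be the sum of $u^{|B|}v^{\rho_\LL(B)}$ over all $B\subseteq\LL^\circ$ with $\theta_\LL(B)=i$. Then
\[
\sum_{A\subseteq(\K\otimes\LL)^\circ}u^{|A|}v^{\rho(A)}w^{\theta(A)}
=\sum_{S\subseteq\K^\circ}v^{\rho_\K(S)}w^{\theta_\K(S)}F_1^{|S|}F_0^{|\K^\circ|-|S|}.
\]
The right side depends only on the numbers of subsets of each profile in $\K$ and in $\LL$.

Now let $f=\cG$. An ordering of $(\K\otimes\LL)^\circ=\K^\circ\times\LL^\circ$ consists of an ordering of each copy of $\LL^\circ$, together with a word that records the copy to which each position belongs. Its profile is determined by $\K$, the word, and the profiles of the orderings of the copies. Thus $\K\otimes\LL$ and $\K\otimes\LL'$ are $\cG$-equivalent.

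It remains to change the first factor. Identify $\K^\circ$ with $(\K')^\circ$. Along an ordering of $\K^\circ\times(\LL')^\circ$, the set $S$ of \eqref{eq:substitution} grows from $\varnothing$ to $\K^\circ$ by at most one element at a time. This defines an ordering $\sigma$ of $\K^\circ$. The symmetric group of $\K^\circ$ acts on the orderings of $\K^\circ\times(\LL')^\circ$ by renaming the copies, and each orbit contains exactly one ordering for each $\sigma$. The successive values of $|S|$ and of $\sum_e\rho_{\LL'}(A_e)$ are the same for all members of an orbit. So, within an orbit, the profile is a function of the profile of $\sigma$, and this function is the same for $\K$ and $\K'$. Each orbit therefore contributes the same multiset of profiles to $\K\otimes\LL'$ and to $\K'\otimes\LL'$.
\end{proof}

\begin{definition}
A class of pointed matroids is \emph{$f$-closed} if it is closed under pointed minors, substitution, and $f$-equivalence.
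\end{definition}

By Lemma~\ref{lem:profiles}, every $T$-closed class is $\cG$-closed. The following proposition lets us work with $2$-sums even when the class under study is not closed under them.

\begin{proposition}\label{prop:closure}
Let $\cC$ be a minor-closed class recognized by $f$, and let $\K$ be a pointed matroid all of whose tensor powers lie in $\cC$. Then $\K$ belongs to an $f$-closed class $\cA$ all of whose underlying matroids lie in $\cC$.
\end{proposition}

\begin{proof}
Let $\cA_0$ consist of the tensor powers of $\K$. Given $\cA_i$, let $\cA_{i+1}$ consist of the pointed minors of all pointed matroids that are $f$-equivalent to a member of $\cA_i$. Then $\cA_i\subseteq\cA_{i+1}$. By induction, the underlying matroids of $\cA_i$ lie in $\cC$. Also by induction, using Lemmas~\ref{lem:monotone} and~\ref{lem:tensor}, each $\cA_i$ is closed under tensor products.

The union $\cA$ of the classes $\cA_i$ is thus closed under pointed minors, tensor products and $f$-equivalence. Suppose that $\M$ and $\LL_e$, for $e\in\M^\circ$, belong to $\cA$. Let $\LL$ be the tensor product of all the $\LL_e$, in any order. By Lemma~\ref{lem:monotone}, $\M[\LL_e]$ is isomorphic to a pointed minor of $\M\otimes\LL$. Hence $\cA$ is closed under substitution.
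\end{proof}

\section{Three constructions of matroids with equal invariants}\label{sec:constructions}

\noindent The first construction in this section is used only for the Tutte polynomial. The other two work for the $\cG$-invariant as well.

\subsection{A planar graph and a non-binary matroid}

We look for two pointed matroids with isomorphic deletions and isomorphic contractions. This is the mechanism behind Gray's pair of Tutte equivalent graphs, reported by Tutte \cite{tutte}.

To \emph{attach an ear} to an edge of a graph is to add a new vertex adjacent to both ends of that edge. On cycle matroids, this is the substitution of $\D:=\U_{1,3}[\I,\U_{2,3}]$ for the edge. Similarly, substituting $\D':=\U_{2,3}[\D,\I]$ subdivides the edge and attaches an ear to one of the two halves.

Let $G$ be obtained from the complete graph on $\{1,2,3,4\}$ by subdividing the edge $34$ with a vertex $5$, and attaching an ear with vertex $6$ to the edge $23$. Its edges are
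\[
12,\quad 13,\quad 14,\quad 23,\quad 24,\quad 35,\quad 45,\quad 26,\quad 36.
\]
We take $p=13$ as the base point of $\M(G)$.

\begin{lemma}\label{lem:nine}
The pointed matroids $\M(G)$ and $\N:=\U_{2,4}[\I,\D,\D']$ are $T$-equivalent.
\end{lemma}

\begin{proof}
Since $\U_{2,4}\backslash p=\U_{2,3}$, the matroid $\N\backslash p$ arises by substituting $\I$, $\D$ and $\D'$ for the edges of a triangle. So it is the cycle matroid of a $4$-cycle with ears attached to two adjacent edges. The graph $G\backslash p$ is of this form. It is the cycle $4,2,3,5$ with the ear $1$ on the edge $24$ and the ear $6$ on the edge $23$.

Since $\U_{2,4}/p=\U_{1,3}$, the matroid $\N/p$ arises by substituting $\I$, $\D$ and $\D'$ for three parallel edges. So it is the cycle matroid of a triangle in which one side is doubled and carries an ear, a second side carries an ear, and the third side is plain. The graph $G/p$ is of this form. If $u$ denotes the contracted vertex, then the side $u2$ is doubled and carries the ear $6$, the side $u4$ carries the ear $5$, and the side $24$ is plain.
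\end{proof}

\begin{remark}
In particular, the planar graph $G$ and the non-binary matroid $\N$ have the same Tutte polynomial. They have nine elements, so they lie within the catalogue of Mayhew and Royle \cite{mayhew-royle}, and this coincidence may well have been noticed before. What we need is that it respects a base point.
\end{remark}

\begin{proposition}\label{prop:K4}
A $T$-closed class that contains $\M(K_4)$ contains $\U_{2,4}$.
\end{proposition}

\begin{proof}
The class contains the pointed minors $\I$, $\U_{1,3}$ and $\U_{2,3}$ of $\M(K_4)$. By substitution it contains $\D$, and then $\M(G)$. By Lemma~\ref{lem:nine} it contains $\N$, which has $\U_{2,4}=\U_{2,4}[\I,\I,\I]$ as a pointed minor.
\end{proof}

\subsection{Moving free elements across a \texorpdfstring{$2$}{2}-sum}

The smallest case of the next construction is the familiar pair of rank three matroids on six elements with two three-point lines, which are disjoint in one matroid and meet in the other. Bonin and de Mier \cite{bonin-demier-config} develop a general construction of this kind in terms of cyclic flats. We give a direct argument that keeps track of a base point.

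Let $\LL_1$ and $\LL_2$ be matroids of ranks $k_1,k_2\geq1$ on disjoint sets $E_1$ and $E_2$, and put $k=k_1+k_2-1$. Let $\PP$ be the parallel connection of $\LL_1+1$ and $\LL_2+1$ in which the two new elements are identified to a single element $c$. It has rank $k$. The matroid $\PP\backslash c$ is the corresponding $2$-sum, and \eqref{eq:two-sum} gives
\begin{equation}\label{eq:free-two-sum}
\PP\backslash c=(\LL_1+1)\oplus_2(\LL_2+1)=\Tr_k(\LL_1\oplus\LL_2).
\end{equation}

\begin{lemma}\label{lem:exchange}
For $j\geq0$ consider the matroids
\[
\X=\Tr_k\bigl((\LL_1+1)\oplus(\LL_2+1)\oplus\U_{j,j}\bigr)
\qquad\text{and}\qquad
\Y=\PP+(j+1).
\]
There is a bijection between the orderings of their ground sets that preserves the rank sequence and the position of every element of $E_1$. Moreover, $\Y\backslash c=\Tr_k(\LL_1\oplus\LL_2\oplus\U_{j+1,j+1})$.
\end{lemma}

\begin{proof}
The last claim follows from \eqref{eq:free-two-sum}. Let $F$ be the ground set of $\U_{j,j}$, let $c_i$ be the new element of $\LL_i+1$ in $\X$, and let $F\cup d$ be the set of new elements of $\Y$. With $E=E_1\cup E_2\cup F$, the two ground sets are $E\cup\{c_1,c_2\}$ and $E\cup\{c,d\}$.

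For a subset $A$ of either ground set, put
\[
s(A)=\rk_{\LL_1}(A\cap E_1)+\rk_{\LL_2}(A\cap E_2)+|A\cap F|.
\]
Let $\varepsilon_i=\varepsilon_i(A)$ be $0$ if $A\cap E_i$ spans $\LL_i$, and $1$ otherwise. Writing $[\,\cdot\,]$ for the indicator of a condition, we claim that
\begin{align*}
\rk_\X(A)&=\min\bigl\{k,\ s(A)+\varepsilon_1\,[c_1\in A]+\varepsilon_2\,[c_2\in A]\bigr\},\\
\rk_\Y(A)&=\min\bigl\{k,\ s(A)+\min(\varepsilon_1,\varepsilon_2)\,[c\in A]+\max(\varepsilon_1,\varepsilon_2)\,[d\in A]\bigr\}.
\end{align*}
The first formula is the definition of $\X$. If $\varepsilon_1=\varepsilon_2=0$, then both sides of the second formula equal $k$. Otherwise $\max(\varepsilon_1,\varepsilon_2)=1$ and $\min(\varepsilon_1,\varepsilon_2)=\varepsilon_1+\varepsilon_2-1$. The formula then follows from \eqref{eq:free-two-sum} if $c\notin A$. If $c\in A$, it follows because the rank of $A\cap E(\PP)$ in the parallel connection is
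\[
\bigl(\rk_{\LL_1}(A\cap E_1)+\varepsilon_1\bigr)+\bigl(\rk_{\LL_2}(A\cap E_2)+\varepsilon_2\bigr)-1.
\]

Now take an ordering of the ground set of $\X$. If its initial segments span $\LL_1$ before they span $\LL_2$, then $\varepsilon_1\leq\varepsilon_2$ on every initial segment, and we rename $(c_1,c_2)$ as $(c,d)$. Otherwise $\varepsilon_2\leq\varepsilon_1$ on every initial segment, and we rename $(c_1,c_2)$ as $(d,c)$. By the two formulas, the rank sequence is unchanged. Which case applies depends only on the induced ordering of $E$, so this map is a bijection.
\end{proof}

\begin{proposition}\label{prop:laminar}
Let $\cA$ be a $\cG$-closed class that contains $\U_{2,4}$. For every non-empty loopless laminar matroid $\LL$, the class $\cA$ contains $\LL+1$, pointed at its new element.
\end{proposition}

\begin{proof}
Call a matroid $\LL$ of positive rank \emph{good} if, for every $m\geq1$, the class $\cA$ contains $\LL+m$ pointed at a new element. If $\LL$ has rank $r\geq2$, then contracting a new element of $\LL+(m+1)$ gives $\Tr_{r-1}(\LL)+m$. Hence every truncation of positive rank of a good matroid is good. No truncation to rank zero occurs in the construction of a loopless laminar matroid. It therefore suffices to prove that $\U_{1,1}$ is good, and that direct sums of good matroids are good.

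\smallskip
\emph{Step 1: $\U_{2,2}$ is good.} Suppose that $\U_{2,n}\in\cA$ for some $n\geq4$. In $\U_{2,n}$, substitute $\U_{2,n}$ for one element other than the base point, and $\I$ for the rest. By \eqref{eq:free-two-sum}, the result is the matroid $\X$ of Lemma~\ref{lem:exchange} for $\LL_1=\LL_2=\U_{2,n-2}$ and $j=0$, and we may take the base point to lie in $E_1$. Hence $\Y=\PP+1$ belongs to $\cA$. The matroid $\PP$ is simple, has rank three, and has $2n-3$ elements. Contracting the new element of $\Y$ thus gives $\Tr_2(\PP)=\U_{2,2n-3}$. Since $2n-3>n$, we conclude that $\U_{2,n}\in\cA$ for all $n\geq3$.

\smallskip
\emph{Step 2: gluing two good matroids.} Let $\LL_1$ and $\LL_2$ be good, of ranks $k_1$ and $k_2$. For $m_1\geq1$ and $m_2,j\geq0$ put
\[
\W(m_1,m_2,j)=\Tr_{k_1+k_2-1}\bigl((\LL_1+m_1)\oplus(\LL_2+m_2)\oplus\U_{j,j}\bigr),
\]
pointed at a new element of $\LL_1+m_1$. This element is not a loop, and it is not a coloop because it lies in the closure of $E(\LL_1)$. We claim that all these pointed matroids belong to $\cA$.

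By \eqref{eq:free-two-sum}, we obtain $\W(m_1,m_2,0)$ from $\LL_1+(m_1+1)$ by substituting $\LL_2+(m_2+1)$ for a new element other than the base point. This proves the claim for $j=0$. Now apply Lemma~\ref{lem:exchange} to $\LL_1+m_1$ and $\LL_2+m_2$. It shows that $\W(m_1+1,m_2+1,j)$ is $\cG$-equivalent to a pointed matroid $\Y$ with $\Y\backslash c=\W(m_1,m_2,j+1)$. The claim follows by induction on $j$.

\smallskip
\emph{Step 3: $\U_{r,r}$ is good for all $r\geq1$.} For $r\leq2$ this follows from Step~1 and truncation. Suppose that $\U_{r,r}$ is good, and use Step~2 with $\LL_1=\U_{r,r}$ and $\LL_2=\U_{2,2}$. For $j\geq r+1$, the restriction of $\W(1,0,j)$ to the base point and the elements of $\U_{j,j}$ is the pointed minor $\U_{r+1,j+1}$. Hence $\U_{r+1,r+1}$ is good.

\smallskip
\emph{Step 4: direct sums.} Let $\LL_1$ and $\LL_2$ be good, of ranks $k_1$ and $k_2$. In $\W(m,0,k_2-1)$, contract the $k_2-1$ elements of the last summand. The result is
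\[
\Tr_{k_1}\bigl((\LL_1+m)\oplus\LL_2\bigr)=\Tr_{k_1}(\LL_1\oplus\LL_2)+m.
\]
So the direct sum of two good matroids, truncated to the rank of the first, is good. Put $r=k_1+k_2$ and apply this fact twice, starting from the good matroid $\U_{r,r}$. It shows that
\[
\Tr_r(\U_{r,r}\oplus\LL_1\oplus\LL_2)=(\LL_1\oplus\LL_2)+r
\]
is good. Deleting $r$ new elements from $(\LL_1\oplus\LL_2)+(r+m)$, we see that $\LL_1\oplus\LL_2$ is good.
\end{proof}

\subsection{Turning linear relations into equalities}

A direct sum multiplies the invariants of its summands. We now describe an operation that adds them, up to an affine map.

Fix $0\leq k\leq n$. Given a matroid $\M$ of rank $k$ on an $n$-element set $E$, take a disjoint set $C$ of size $k+1$. Let $\M^\uparrow$ be the matroid on $E\cup C$ with rank function
\begin{equation}\label{eq:lift}
\rk_{\M^\uparrow}(A)=\min\{|A|,\ \rk_\M(A\cap E)+k+1\}.
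\end{equation}
This is the free coextension of $\M$ by $k+1$ elements. It has rank $2k+1$ and satisfies $\M^\uparrow/C=\M$. Each of its dependent sets has rank at least $k+1$. For matroids $\M_1,\dots,\M_s$ of rank $k$ on $n$ elements, define
\[
\Phi(\M_1,\dots,\M_s):=\Tr_{2k+1}\bigl(\M_1^\uparrow\oplus\cdots\oplus\M_s^\uparrow\bigr).
\]
This matroid is loopless. It has each $\M_i^\uparrow$ as a restriction, and hence each $\M_i$ as a minor.

\begin{proposition}\label{prop:additive}
For fixed $n$, $k$ and $s$, the value of $f$ on $\Phi(\M_1,\dots,\M_s)$ depends only on the sum $f(\M_1)+\cdots+f(\M_s)$.
\end{proposition}

\begin{proof}
Write $\Phi=\Phi(\M_1,\dots,\M_s)$, and let $\U$ be the uniform matroid of rank $2k+1$ on the same ground set. For a subset $A$, let $A_i$ be its part in the $i$th summand. Let $\Phi_i$ be the matroid defined like $\Phi$, but with every summand other than the $i$th replaced by a free matroid. Thus
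\[
\rk_{\Phi_i}(A)=\min\{2k+1,\ \rk_{\M_i^\uparrow}(A_i)+|A\smallsetminus A_i|\},
\]
and $\rk_\Phi\leq\rk_{\Phi_i}\leq\rk_\U$. We make two observations.

First, $\rk_\Phi(A)=\min_i\rk_{\Phi_i}(A)$. This is clear if at most one part of $A$ is dependent. If two parts are dependent, their ranks add up to at least $2k+2$, and both sides equal $2k+1$.

Second, call $A$ \emph{$i$-deficient} if $\rk_{\Phi_i}(A)<\rk_\U(A)$. In that case $A_i$ is dependent and $\rk_{\M_i^\uparrow}(A_i)+|A\smallsetminus A_i|\leq2k$. It follows that $|A_i|>k$ and $|A\smallsetminus A_i|<k$. Consequently, for $i\neq j$, no $i$-deficient set is contained in a $j$-deficient set.

Therefore, on any chain of subsets, at most one of the functions $\rk_{\Phi_i}$ differs from $\rk_\U$. On that chain $\rk_\Phi$ agrees with this function, or with $\rk_\U$ if there is none. Summing over all subsets when $f=T$, and over all orderings when $f=\cG$, we obtain
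\begin{equation}\label{eq:additive}
f(\Phi)-f(\U)=\sum_{i=1}^s\bigl(f(\Phi_i)-f(\U)\bigr).
\end{equation}

Let $E_i$ be the ground set of $\M_i$. By \eqref{eq:lift}, $\rk_{\Phi_i}(A)$ is a fixed function of $|A|$, $|A_i|$ and $\rk_{\M_i}(A\cap E_i)$. So the total contribution to $T(\Phi_i)$ of the sets $A$ with a given intersection $B=A\cap E_i$ depends only on $|B|$ and $\rk_{\M_i}(B)$. Likewise, the total contribution to $\cG(\Phi_i)$ of the orderings that induce a given ordering of $E_i$ depends only on the rank sequence of the latter in $\M_i$. Hence $f(\Phi_i)=\Lambda(f(\M_i))$ for a linear map $\Lambda$ that depends only on $f$, $n$, $k$ and $s$. Substituting this in \eqref{eq:additive} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Let $\N$ have rank $k$ and $n$ elements. Take the expansion of $f(\N)$ provided by Theorem~\ref{thm:spanning}, and move the terms with negative coefficients to the other side. Allowing repetitions, this gives a relation
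\[
f(\N)+f(\Sch'_2)+\cdots+f(\Sch'_{s'})=f(\Sch_1)+\cdots+f(\Sch_s).
\]
All matroids in it have rank $k$ and $n$ elements. The $\Sch_i$ are Schubert matroids, and they are cuspidal if $f=T$. Every term accounts for $2^n$ subsets or for $n!$ orderings, so $s'=s$. By Proposition~\ref{prop:additive}, $f$ takes the same value on
\[
\Phi(\N,\Sch'_2,\dots,\Sch'_s)\qquad\text{and}\qquad\Phi(\Sch_1,\dots,\Sch_s).
\]
The first of these matroids has $\N$ as a minor.

It remains to identify the second. Suppose that $\Sch$ is the Schubert matroid with chain $(Z_j)$ and integers $(a_j)$. By \eqref{eq:schubert} and \eqref{eq:lift}, $\Sch^\uparrow$ is the Schubert matroid with chain $(Z_j\cup C)$ and integers $(a_j+k+1)$. Thus $\Phi(\Sch_1,\dots,\Sch_s)$ is a loopless laminar matroid. If $\Sch_i$ is cuspidal, then $\Sch_i^\uparrow=\Tr_{2k+1}(\PP_i)$, where $\PP_i$ is the direct sum of a uniform matroid and a free matroid. In that case $\Phi(\Sch_1,\dots,\Sch_s)=\Tr_{2k+1}(\PP_1\oplus\cdots\oplus\PP_s)$ is a truncated partition matroid.
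\end{proof}

\section{Proof of the classification}

\noindent Combining the three constructions gives the following statement, from which the remaining theorems of the introduction follow.

\begin{theorem}\label{thm:general}
Let $\cC$ be a minor-closed class of matroids. Assume that one of the following holds:
\begin{enumerate}[\normalfont(i)]
\item $\cG$ recognizes $\cC$, and $\cC$ contains all iterated $2$-sums of copies of $\U_{2,4}$;
\item $T$ recognizes $\cC$, and $\cC$ contains all iterated $2$-sums of copies of $\M(K_4)$.
\end{enumerate}
Then $\cC$ is the class of all matroids.
\end{theorem}

\begin{proof}
The tensor powers of $\U_{2,4}$ and of $\M(K_4)$ are iterated $2$-sums of copies of these matroids. In case (i), Proposition~\ref{prop:closure} gives a $\cG$-closed class $\cA$ that contains $\U_{2,4}$ and whose underlying matroids lie in $\cC$. In case (ii), it gives a $T$-closed class $\cA$ that contains $\M(K_4)$ and whose underlying matroids lie in $\cC$. This class is also $\cG$-closed, and it contains $\U_{2,4}$ by Proposition~\ref{prop:K4}.

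In both cases, Proposition~\ref{prop:laminar} shows that $\cC$ contains $\LL+1$, and hence $\LL$, for every non-empty loopless laminar matroid $\LL$. In both cases $\cG$ recognizes $\cC$. So, by Theorem~\ref{thm:universal}, every matroid is a minor of a member of $\cC$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:planar} and~\ref{thm:valuative}]
An iterated $2$-sum of copies of $\M(K_4)$ is the cycle matroid of a planar graph, so Theorem~\ref{thm:planar} follows from Theorem~\ref{thm:general}(ii). Every non-binary matroid has a $\U_{2,4}$-minor, so Theorem~\ref{thm:valuative} follows from Theorem~\ref{thm:general}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $T$ recognizes $\cC$ and that some member of $\cC$ is not series-parallel. Then $\cC$ contains $\U_{2,4}$ or $\M(K_4)$, together with all iterated $2$-sums of copies of that matroid. Since $\cG$ also recognizes $\cC$, Theorem~\ref{thm:general} shows that $\cC$ is the class of all matroids.

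Conversely, the class of all matroids is trivially recognized. Suppose that all members of $\cC$ are series-parallel. A matroid lies in $\cC$ if and only if its components do. The Tutte polynomial is multiplicative on direct sums and has non-negative coefficients. By \cite{merino-demier-noy}, it is irreducible in $\mathbb{Z}[x,y]$ for every non-empty connected matroid. Hence $T(\M)$ determines the Tutte polynomials of the components of $\M$, and it suffices to recognize $\cC$ among connected matroids.

Series and parallel extensions are $2$-sums with $\U_{2,3}$ and $\U_{1,3}$. So, if $\cC$ contains both of these matroids, it contains all connected series-parallel matroids. These are recognized by Brylawski's criterion \cite{brylawski-sp}, recalled in the introduction. If $\U_{2,3}\notin\cC$, then no member of $\cC$ has a circuit with three or more elements, so the connected members have rank at most one. A connected matroid of rank at most one is determined by its size and rank, and hence by its Tutte polynomial. The case $\U_{1,3}\notin\cC$ is dual.
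\end{proof}

We record three further consequences.

\begin{corollary}
If $\N$ is not series-parallel, then there are two matroids with the same Tutte polynomial, exactly one of which has an $\N$-minor.
\end{corollary}

\begin{proof}
Let $\cC$ be the class of matroids with no $\N$-minor. If $\N$ has a $\U_{2,4}$-minor, then $\cC$ contains all graphic matroids. Otherwise $\N$ has an $\M(K_4)$-minor. Then $\cC$ contains all iterated $2$-sums of copies of $\U_{2,4}$, because a $3$-connected minor of a $2$-sum is isomorphic to a minor of one of its parts. Since $\N\notin\cC$, Theorem~\ref{thm:general} shows in either case that $T$ does not recognize $\cC$.
\end{proof}

\begin{corollary}
For every field $\mathbb{F}$ with at least three elements, there are two matroids that agree on all valuative invariants, exactly one of which is representable over $\mathbb{F}$.
\end{corollary}

\begin{proof}
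The class of $\mathbb{F}$-representable matroids is proper, is closed under minors and $2$-sums, and contains $\U_{2,4}$. Apply Theorem~\ref{thm:valuative}.
\end{proof}

\begin{corollary}
Let $\cC$ be a proper minor-closed class recognized by the Tutte polynomial, and let $\mathbb{F}$ be a finite field. Then the $\mathbb{F}$-representable members of $\cC$ have bounded branch-width.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:planar}, there is a planar graph $H$ with $\M(H)\notin\cC$. Geelen, Gerards and Whittle \cite{ggw} proved that, for every planar graph $H$, the $\mathbb{F}$-representable matroids with no $\M(H)$-minor have bounded branch-width.
\end{proof}

\section{Further remarks and open questions}\label{sec:final}

\subsection{The role of \texorpdfstring{$2$}{2}-sums}

Closure under $2$-sums cannot be dropped from Theorem~\ref{thm:main}. Let $\beta(\M)$ be the coefficient of $x$ in $T(\M)$. For $b\geq1$, consider the class of matroids all of whose components satisfy $\beta\leq b$. It is minor-closed, because $\beta$ does not increase on passing from a connected matroid to a minor (see \cite{brylawski-oxley}). It is also closed under direct sums, and it is recognized by $T$, by the factorization argument in the proof of Theorem~\ref{thm:main}. These classes are proper, and every finite set of matroids lies in one of them. So the infinite families in Theorem~\ref{thm:general} cannot be replaced by finite ones.

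\subsection{Binary matroids and valuative invariants}

Lemma~\ref{lem:nine} is the only step of our argument that is specific to the Tutte polynomial. Indeed, suppose that a pointed minor of a tensor power of $\M(K_4)$ were $\cG$-equivalent to a pointed matroid having $\U_{2,4}$ as a pointed minor. Then Theorems~\ref{thm:main} and~\ref{thm:planar} would hold for the $\cG$-invariant, with the same proofs. We have not found such a pair.

\begin{question}
Can a binary matroid and a non-binary matroid have the same $\cG$-invariant?
\end{question}

\subsection{Reaching every matroid in one step}

The proof of Theorem~\ref{thm:planar} alternates many times between taking minors and passing to a matroid with the same Tutte polynomial. Theorem~\ref{thm:universal} needs each operation only once. We do not know whether this is also possible when one starts from a planar graph.

\begin{question}
Is every matroid a minor of a matroid that has the Tutte polynomial of a planar graph?
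\end{question}

\end{document}
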